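\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\PFin}{\mathsf{Fin}^{+}}
\newcommand{\ball}{\mathsf{b}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\defeqiv}{\stackrel{\textup{def}}{\iff}}
\newcommand{\defeql}{\stackrel{\textup{def}}{=}}

\begin{document}

\title{Formal balls and factors of subcompact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{subcompact spaces; domain representable spaces; formal balls; products; retracts; perfect maps}
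\subjclass[2020]{54E52, 54B10, 54C10, 06B35}

\begin{abstract}
De Groot's subcompactness is preserved by arbitrary products. We show that it does not pass from a product to its factors, and we determine exactly which spaces occur as factors. A regular space $X$ is domain representable if and only if $X \times 2^{\kappa}$ is subcompact, where $\kappa$ is any infinite cardinal not less than the weight of $X$.

The regular domain representable spaces are also exactly the retracts of subcompact spaces, the perfect images of subcompact spaces, and the spaces with a subcompact power. The proof gives each formal ball a coordinate of its own in a large product, so that inclusion of open sets forces formal inclusion.

We exhibit a zero-dimensional space $X$ such that $X \times 2^{\cont}$ is subcompact while $X$ and $X \times 2^{\omega}$ are not. Thus subcompactness is not preserved even by open perfect retractions.
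\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Subcompactness was introduced by de Groot \cite{deGroot} as a common source of the Baire category theorems for complete metric spaces and for locally compact spaces. A regular space is subcompact if it has a base in which every regular filter base has a nonempty intersection. A metrisable space is subcompact exactly when it is completely metrisable, and every product of subcompact spaces is subcompact. Further permanence properties have been hard to obtain (see \cite{AartsLutzer,FTY,vanMillTkachuk}), because the definition depends on the inclusions between the members of one particular base.

A second completeness property comes from domain theory. A space is domain representable if it is homeomorphic to the space of maximal points of a continuous dcpo with the relative Scott topology \cite{BL06}. Every subcompact space is domain representable, and Fleissner and Yengulalp \cite{FY15} showed that the converse fails. Yengulalp \cite{Yengulalp} proved that regular domain representable spaces do have a weaker property, generalised subcompactness, in which the base carries an additional order.

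Both properties are productive, which raises the \emph{factor problem}: if $X \times Z$ has the property and $Z$ is nonempty, does $X$ have it? The open problems in this area are surveyed by Bennett and Lutzer \cite{BL09a,BL09b}, who posed the factor problem for domain representability. \"Onal and Vural \cite{OnalVural} solved it positively by showing that retracts of domain representable spaces are domain representable; another proof for factors is given by Xi, Shen and Zhao \cite{XiShenZhao}. For subcompactness, the factor problem and its variants for retracts and perfect images have, to our knowledge, remained open. The results just cited show that a factor of a subcompact space is domain representable, but they do not decide whether it is subcompact.

The main aim of this paper is to solve these problems by showing that domain representability is the \emph{only} restriction. Our starting point is the idea behind the localic completions of Vickers \cite{Vickers} and Kawai \cite{Kawai} and the formal ball model of Edalat and Heckmann \cite{EdalatHeckmann}. There a ball is a symbol, and completeness is expressed through a formal inclusion between symbols, which carries more information than the inclusion between the sets they denote. Subcompactness, on the other hand, can only use the latter. We show that this difference disappears in a large product. Each formal ball is given a coordinate as its label. A basic open set contained in another one must restrict the coordinate which labels the larger one, and we admit it to the base only if it respects the formal order for the finitely many labels it restricts. The use of private coordinates is borrowed from Malykhin's theorem that large products have a base in which each member has finitely many supersets (see Milovich \cite{Milovich}). What is new is their use to impose a prescribed formal order.

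The results are as follows. In Section \ref{sec:Prod}, we show that for infinite $\kappa$, a product of $\kappa$ regular domain representable spaces, each of weight at most $\kappa$ and with at least two points, is subcompact (Theorem \ref{thm:Product}). In Section \ref{sec:Char}, we show that perfect maps preserve domain representability (Proposition \ref{prop:Perfect}). We then identify the regular domain representable spaces with the factors, the retracts and the perfect images of subcompact spaces (Theorem \ref{thm:Main}), and obtain the analogous result for Choquet complete spaces (Theorem \ref{thm:Choquet}). In Section \ref{sec:Example}, we give an explicit negative solution of the factor problem (Theorem \ref{thm:Counter}). The space used there is a variant of those of Debs \cite{Debs} and Fleissner and Yengulalp \cite{FY15}, presented as a uniform space whose formal balls are complete.

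We work classically, in ZFC.

\begin{notation}
All spaces are nonempty and $T_1$. We write $w(X)$ for the weight of $X$, $\cl{A}$ for the closure of $A$, $2$ for the discrete space $\{0,1\}$, and $\cont$ for the cardinality of the continuum. A cardinal is identified with the set of smaller ordinals. $\PFin(S)$ is the set of nonempty finite subsets of $S$. A map is \emph{perfect} if it is a closed continuous surjection with compact fibres.
\end{notation}

\section{Subcompact spaces and ball systems}\label{sec:Prelim}

This section collects the definitions and the known facts that we need.

\subsection{Subcompact spaces}

\begin{defi}
A \emph{filter base} is a nonempty family $\mathcal{F}$ of nonempty sets such that for all $U,V \in \mathcal{F}$ there is $W \in \mathcal{F}$ with $W \subseteq U \cap V$. A filter base of subsets of a space is \emph{regular} if $W$ can always be chosen with $\cl{W} \subseteq U \cap V$.

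A regular space is \emph{subcompact} if it has a base $\mathcal{B}$ of nonempty open sets such that $\bigcap \mathcal{F} \neq \emptyset$ for every regular filter base $\mathcal{F} \subseteq \mathcal{B}$. It is \emph{countably subcompact} if it has a base for which this holds for countable $\mathcal{F}$.
\end{defi}

We use the following observation twice.

\begin{lem}\label{lem:NoLeast}
Let $D$ be a downward directed subset of a poset. If $D$ has no least element, then any two elements of $D$ have a common strict lower bound in $D$.
\end{lem}
\begin{proof}
Given $a,b \in D$, choose $c \leq a,b$ in $D$, and $d \in D$ with $c \nleq d$. Any $e \in D$ with $e \leq c,d$ satisfies $e < c$.
\end{proof}

\subsection{Ball systems}

Let $\prec$ be a transitive relation on a set $Q$. A subset $D \subseteq Q$ is \emph{directed} if it is nonempty and for all $a,b \in D$ there is $c \in D$ with $c \prec a$ and $c \prec b$.

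\begin{defi}\label{def:BallSystem}
A \emph{ball system} on a space $X$ consists of a set $Q$ of \emph{formal balls}, a transitive relation $\prec$ on $Q$, and a nonempty open set $a_{*} \subseteq X$ for each $a \in Q$, such that
\begin{enumerate}[label=(B\arabic*)]
  \item\label{B1} $\{ a_{*} \mid a \in Q \}$ is a base of $X$,
  \item\label{B2} $a \prec b \implies a_{*} \subseteq b_{*}$,
  \item\label{B3} $\Diamond x \defeql \{ a \in Q \mid x \in a_{*} \}$ is directed for each $x \in X$.
\end{enumerate}
It is \emph{complete} if moreover
\begin{enumerate}[label=(B\arabic*),start=4]
  \item\label{B4} $\bigcap_{a \in D} a_{*} \neq \emptyset$ for each directed $D \subseteq Q$,
\end{enumerate}
and \emph{countably complete} if \ref{B4} holds for countable $D$.
\end{defi}

\begin{example}[{\cite[Section 3.2]{Kawai}}]\label{eg:Uniform}
Let the topology of $X$ be induced by a nonempty set $M$ of pseudometrics which is closed under binary maxima. Let $U_X$ be the set of symbols $\ball_{d}(x,\varepsilon)$ with $d \in M$, $x \in X$ and $\varepsilon$ a positive rational, and put
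\begin{align*}
  \ball_{d}(x,\varepsilon)_{*} &\defeql \{ y \in X \mid d(x,y) < \varepsilon \},\\
  \ball_{d}(y,\delta) <_X \ball_{\rho}(x,\varepsilon) &\defeqiv \rho \leq d \text{ and } \rho(x,y) + \delta < \varepsilon.
\end{align*}
This is a ball system. Transitivity and \ref{B2} follow from the triangle inequality. If $x$ lies in two balls with pseudometrics $d$ and $d'$, then $\ball_{\max(d,d')}(x,\theta)$ is below both for small $\theta$, which gives \ref{B3}. The relation $<_X$ cannot in general be recovered from the sets $a_{*}$, since very different symbols may denote the same set.
\end{example}

We use domain representability only through the following result.

\begin{thm}[Fleissner and Yengulalp \cite{FY13}]\label{thm:FY}
A $T_1$ space is domain representable if and only if it has a complete ball system.
\end{thm}

In \cite{FY13}, the relation is written in the opposite direction and is required to be antisymmetric. The latter makes no difference, by the second part of the next lemma.

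\begin{lem}\label{lem:Basic}
Let $Q$ be a ball system on $X$.
\begin{enumerate}
  \item\label{lem:Basic1} If $O$ is an open neighbourhood of $x$ and $A \subseteq \Diamond x$ is finite, then there is $c \in \Diamond x$ such that $c_{*} \subseteq O$ and $c \prec a$ for all $a \in A$.
  \item\label{lem:Basic2} If $Q$ is complete and $\kappa \geq w(X)$ is infinite, then $X$ has a complete ball system of cardinality at most $\kappa$ whose relation is irreflexive.
\end{enumerate}
\end{lem}
\begin{proof}
\eqref{lem:Basic1} By \ref{B1}, there is $b \in \Diamond x$ with $b_{*} \subseteq O$. By \ref{B3} and transitivity, some $c \in \Diamond x$ is below all members of $A \cup \{b\}$.

\eqref{lem:Basic2} Every base of $X$ contains a base of cardinality at most $\kappa$, and every family of open sets has a subfamily of cardinality at most $\kappa$ with the same union \cite[Theorems 1.1.14 and 1.1.15]{Engelking}. Choose $Q_0 \subseteq Q$ of cardinality at most $\kappa$ which satisfies \ref{B1}. Obtain $Q_{n+1}$ from $Q_n$ by adding, for each $a,b \in Q_n$, at most $\kappa$ elements $c \prec a,b$ such that the sets $c_{*}$ cover $a_{*} \cap b_{*}$. Then $Q' = \bigcup_n Q_n$ is a ball system, and it is complete because its directed subsets are directed in $Q$.

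On $Q' \times \omega$, put $(a,n)_{*} = a_{*}$, and let $(a,n) \prec (b,m)$ if $a \prec b$ and $n > m$. This is an irreflexive ball system. It is complete because the first projection of a directed set is directed.
\end{proof}

\begin{lem}\label{lem:SubToBall}
Every subcompact space has a complete ball system.
\end{lem}
\begin{proof}
Let $\mathcal{B}$ witness subcompactness. Put $Q = \mathcal{B}$ and $U_{*} = U$, and let $U \prec V$ if $\cl{U} \subseteq V$. Regularity gives \ref{B3}, and the directed sets are the regular filter bases contained in $\mathcal{B}$.
\end{proof}

\section{Subcompactness of large products}\label{sec:Prod}

Throughout this section, we fix an infinite cardinal $\kappa$ and domain representable spaces $X_i$ $(i < \kappa)$, each of weight at most $\kappa$ and with at least two points. Put $X = \prod_{i < \kappa} X_i$. By Theorem \ref{thm:FY} and Lemma \ref{lem:Basic}, each $X_i$ has a complete ball system $(Q_i, \prec_i)$ with $|Q_i| \leq \kappa$.

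\subsection{Formal boxes and their labels}

A \emph{formal box} is a function $u$, defined on a finite subset of $\kappa$, such that $u(i) \in Q_i$ for each $i \in \dom u$. Let $P$ be the set of formal boxes, so that $|P| \leq \kappa$. Define
\begin{align*}
  u_{*} &\defeql \{ x \in X \mid x_i \in u(i)_{*} \text{ for all } i \in \dom u \},\\
  u \prec v &\defeqiv \dom v \subseteq \dom u \text{ and } u(i) \prec_i v(i) \text{ for all } i \in \dom v.
\end{align*}
The relation $\prec$ is transitive, and $u \prec v$ implies $u_{*} \subseteq v_{*}$.

\begin{lem}\label{lem:Boxes}
If $D \subseteq P$ is directed, then $\bigcap_{u \in D} u_{*} \neq \emptyset$.
\end{lem}
\begin{proof}
For each $i < \kappa$, the set $D_i = \{ u(i) \mid u \in D,\ i \in \dom u \}$ is empty or directed. So there is $x_i \in X_i$ which lies in $a_{*}$ for all $a \in D_i$. The point $(x_i)_{i<\kappa}$ lies in $u_{*}$ for all $u \in D$.
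\end{proof}

\begin{lem}\label{lem:Label}
There is an injection $\ell \colon P \to \kappa$ such that $i < \ell(u)$ for all $u \in P$ and $i \in \dom u$.
\end{lem}
\begin{proof}
Enumerate $P$ in order type at most $\kappa$ and define $\ell$ by recursion. When $u$ is reached, fewer than $\kappa$ values have been used, whereas $\kappa$ elements of $\kappa$ exceed all members of $\dom u$.
\end{proof}

We fix such an $\ell$ and call $\ell(u)$ the \emph{label} of $u$. A set $F \subseteq \kappa$ is \emph{saturated} if
\[
  \ell(v) \in F \implies \dom v \subseteq F
\]
for all $v \in P$.

\begin{lem}\label{lem:Saturated}
Every finite subset of $\kappa$ is contained in a finite saturated set.
\end{lem}
\begin{proof}
Unions of saturated sets are saturated, so it suffices to show that each $k < \kappa$ belongs to a finite saturated set. We use induction on $k$. If $k$ is not a label, then $\{k\}$ is saturated. If $k = \ell(v)$, then each $i \in \dom v$ is less than $k$ and so belongs to a finite saturated set $F_i$. Since $\ell$ is injective, $\{k\} \cup \bigcup_{i \in \dom v} F_i$ is saturated.
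\end{proof}

\subsection{The base}

For each $i < \kappa$, choose two distinct points of $X_i$, and let $V_i^0$ and $V_i^1$ be their complements. These are nonempty proper open subsets of $X_i$. They cover $X_i$, and neither contains the other. For $u \in P$ and $\varepsilon \in \{0,1\}$, put
\[
  W(u,\varepsilon) \defeql \bigl\{ x \in u_{*} \mid x_{\ell(u)} \in V_{\ell(u)}^{\varepsilon} \bigr\}.
\]
Since $\ell(u) \notin \dom u$, this is a nonempty open box. Its $i$th projection is $u(i)_{*}$ if $i \in \dom u$, is $V_i^{\varepsilon}$ if $i = \ell(u)$, and is $X_i$ otherwise.

\begin{defi}
A pair $(u,\varepsilon)$ is \emph{admissible} if
\[
  \ell(v) \in \dom u \text{ and } W(u,\varepsilon) \subseteq v_{*} \implies u \prec v
\]
for all $v \in P$. Let $\mathcal{B}$ be the family of the sets $W(u,\varepsilon)$ with $(u,\varepsilon)$ admissible.
\end{defi}

\begin{lem}\label{lem:Base}
$\mathcal{B}$ is a base of $X$.
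\end{lem}
\begin{proof}
Let $O$ be an open neighbourhood of $x \in X$. Choose a finite set $F \subseteq \kappa$ and open neighbourhoods $O_i$ of $x_i$ $(i \in F)$ such that $y \in O$ whenever $y_i \in O_i$ for all $i \in F$. By Lemma \ref{lem:Saturated}, we may assume that $F$ is saturated. Put
\[
  E \defeql \{ v \in P \mid \ell(v) \in F \text{ and } x \in v_{*} \}.
\]
This set is finite because $\ell$ is injective, and $\dom v \subseteq F$ for each $v \in E$.

For each $i \in F$, use Lemma \ref{lem:Basic}\,\eqref{lem:Basic1} to choose $u(i) \in \Diamond x_i$ such that $u(i)_{*} \subseteq O_i$ and $u(i) \prec_i v(i)$ for every $v \in E$ with $i \in \dom v$. This defines a formal box $u$ with domain $F$ such that $x \in u_{*} \subseteq O$ and $u \prec v$ for all $v \in E$. Choose $\varepsilon$ with $x_{\ell(u)} \in V^{\varepsilon}_{\ell(u)}$. Then $x \in W(u,\varepsilon) \subseteq O$.

If $\ell(v) \in \dom u$ and $W(u,\varepsilon) \subseteq v_{*}$, then $v \in E$, so $u \prec v$. Hence $(u,\varepsilon)$ is admissible.
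\end{proof}

The next lemma says that proper inclusion in $\mathcal{B}$ forces formal inclusion.

\begin{lem}\label{lem:Reflect}
Let $(u,\varepsilon)$ be admissible, and suppose that $W(u,\varepsilon) \subsetneq W(v,\delta)$. Then $u \prec v$ and $u_{*} \subseteq W(v,\delta)$.
\end{lem}
\begin{proof}
Put $k = \ell(v)$. The $k$th projection of $W(u,\varepsilon)$ is contained in $V_k^{\delta} \neq X_k$, so $k \in \dom u$ or $k = \ell(u)$. In the latter case, $u = v$ and $V_k^{\varepsilon} \subseteq V_k^{\delta}$, whence $\varepsilon = \delta$. This is impossible since the inclusion is proper.

Thus $k \in \dom u$. Since $W(u,\varepsilon) \subseteq v_{*}$, admissibility gives $u \prec v$, and so $u_{*} \subseteq v_{*}$. Moreover, $u(k)_{*}$ is the $k$th projection of $W(u,\varepsilon)$, so $u(k)_{*} \subseteq V_k^{\delta}$. Therefore $u_{*} \subseteq W(v,\delta)$.
\end{proof}

\begin{thm}\label{thm:Product}
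Let $\kappa$ be an infinite cardinal, and let $X_i$ $(i<\kappa)$ be domain representable spaces, each of weight at most $\kappa$ and with at least two points. Then $\prod_{i<\kappa} X_i$ has a base in which every filter base has a nonempty intersection. In particular, if each $X_i$ is regular, then $\prod_{i<\kappa} X_i$ is subcompact.
\end{thm}
\begin{proof}
Let $\mathcal{F} \subseteq \mathcal{B}$ be a filter base. If $\mathcal{F}$ has a least member, there is nothing to prove. Otherwise, by Lemma \ref{lem:NoLeast}, any two members of $\mathcal{F}$ properly contain a common member of $\mathcal{F}$.

For each $U \in \mathcal{F}$, choose an admissible pair $(u_U, \varepsilon_U)$ with $U = W(u_U,\varepsilon_U)$. By Lemma \ref{lem:Reflect}, the set $\{ u_U \mid U \in \mathcal{F} \}$ is directed. By Lemma \ref{lem:Boxes}, there is a point $x$ which lies in $(u_U)_{*}$ for all $U \in \mathcal{F}$. Given $U \in \mathcal{F}$, choose $U' \in \mathcal{F}$ with $U' \subsetneq U$. Then $x \in (u_{U'})_{*} \subseteq U$ by Lemma \ref{lem:Reflect}. Hence $x \in \bigcap \mathcal{F}$.
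\end{proof}

\section{Characterisation of domain representable spaces}\label{sec:Char}

\subsection{Retracts and perfect images}

The first result is known. We include the short proof because we also need its countable version.

\begin{prop}[\"Onal and Vural \cite{OnalVural}]\label{prop:Retract}
A retract of a domain representable space is domain representable.
\end{prop}
\begin{proof}
Let $f \colon Y \to X$ be a retraction onto $X \subseteq Y$, and let $(Q,\prec)$ be a complete ball system on $Y$. Take as formal balls of $X$ those $a \in Q$ for which $a_{*} \cap X$ is nonempty, let $a$ denote this set, and put
\[
  a \prec' b \defeqiv a \prec b \text{ and } f[a_{*}] \subseteq b_{*}.
\]
This relation is transitive, and \ref{B1} and \ref{B2} are clear. For \ref{B3}, let $x \in a_{*} \cap b_{*} \cap X$, and apply Lemma \ref{lem:Basic}\,\eqref{lem:Basic1} to $\{a,b\}$ and the neighbourhood $f^{-1}[a_{*} \cap b_{*} \cap X]$ of $x$. For \ref{B4}, let $D$ be directed with respect to $\prec'$. Then $D$ is directed with respect to $\prec$, so there is $y \in \bigcap_{a \in D} a_{*}$. For each $b \in D$, there is $a \prec' b$ in $D$, and hence $f(y) \in b_{*} \cap X$.
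\end{proof}

For perfect maps, we use Rudin's lemma \cite[Lemma III-3.3]{Gierz} in its dual form. Let $\mathcal{D}$ be a nonempty family of nonempty finite subsets of a poset. Suppose that for all $A,B \in \mathcal{D}$ there is $C \in \mathcal{D}$ such that each element of $C$ is below an element of $A$ and below an element of $B$. The lemma states that some downward directed subset of $\bigcup \mathcal{D}$ meets every member of $\mathcal{D}$.

\begin{prop}\label{prop:Perfect}
A perfect image of a domain representable space is domain representable.
\end{prop}
\begin{proof}
Let $f \colon Y \to X$ be perfect, and let $(Q,\prec)$ be a complete ball system on $Y$ with $\prec$ irreflexive. For $A \in \PFin(Q)$, put
\[
  A_{*} \defeql \Bigl\{ x \in X \Bigm| f^{-1}(x) \subseteq \bigcup_{a \in A} a_{*} \Bigr\},
\]
which is open because $f$ is closed. Take as formal balls of $X$ those $A$ with $A_{*} \neq \emptyset$. Let $C \prec A$ if every $c \in C$ satisfies $f[c_{*}] \subseteq A_{*}$ and $c \prec a$ for some $a \in A$. Then $C \prec A$ implies $C_{*} \subseteq A_{*}$, and it follows that the relation is transitive.

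\ref{B1} Let $O$ be an open neighbourhood of $x$. Cover the compact set $f^{-1}(x)$ by finitely many sets $a_{*} \subseteq f^{-1}[O]$, and let $A$ consist of these $a$. Then $x \in A_{*}$, and $A_{*} \subseteq O$ since $f$ is surjective.

\ref{B3} Let $x \in A_{*} \cap B_{*}$. For each $y \in f^{-1}(x)$, choose $a \in A \cap \Diamond y$ and $b \in B \cap \Diamond y$, and then $c_y \in \Diamond y$ with $c_y \prec a,b$ and $(c_y)_{*} \subseteq f^{-1}[A_{*} \cap B_{*}]$. Finitely many of the sets $(c_y)_{*}$ cover $f^{-1}(x)$. The corresponding $c_y$ form a set $C$ with $x \in C_{*}$ and $C \prec A,B$.

\ref{B4} Let $\mathcal{D}$ be a directed set of formal balls of $X$. The reflexive closure of $\prec$ is a partial order on $Q$. By Rudin's lemma, there is $D \subseteq \bigcup \mathcal{D}$ which is downward directed in this order and meets every member of $\mathcal{D}$. By Lemma \ref{lem:NoLeast}, either $D$ has a least element or $D$ is directed with respect to $\prec$. In both cases, there is $y \in \bigcap_{c \in D} c_{*}$. Given $A \in \mathcal{D}$, choose $C \prec A$ in $\mathcal{D}$ and $c \in C \cap D$. Then $f(y) \in f[c_{*}] \subseteq A_{*}$.
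\end{proof}

\subsection{Factors of subcompact spaces}

\begin{thm}\label{thm:Main}
Let $X$ be a regular space, and let $\kappa \geq w(X)$ be an infinite cardinal. The following are equivalent:
\begin{enumerate}
  \item\label{M1} $X$ is domain representable;
  \item\label{M2} $X \times 2^{\kappa}$ is subcompact;
  \item\label{M3} $X^{\kappa}$ is subcompact;
  \item\label{M4} $X \times Z$ is subcompact for some space $Z$;
  \item\label{M5} $X$ is a retract of a subcompact space;
  \item\label{M6} $X$ is a perfect image of a subcompact space.
\end{enumerate}
\end{thm}
\begin{proof}
All six statements hold for a one-point space, so assume that $X$ has at least two points.

\eqref{M1} $\Rightarrow$ \eqref{M2}, \eqref{M3} The space $2$ has a complete ball system, consisting of its two singletons with equality as the relation. Hence Theorem \ref{thm:Product} applies to both products.

\eqref{M2} $\Rightarrow$ \eqref{M4} and \eqref{M3} $\Rightarrow$ \eqref{M4} Take $Z = 2^{\kappa}$ and $Z = X^{\kappa}$ respectively.

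\eqref{M4} $\Rightarrow$ \eqref{M5} For any $z \in Z$, the slice $X \times \{z\}$ is a retract of $X \times Z$.

\eqref{M2} $\Rightarrow$ \eqref{M6} The projection along a compact factor is perfect.

\eqref{M5} $\Rightarrow$ \eqref{M1} and \eqref{M6} $\Rightarrow$ \eqref{M1} By Lemma \ref{lem:SubToBall}, Theorem \ref{thm:FY}, and Propositions \ref{prop:Retract} and \ref{prop:Perfect}.
\end{proof}

\begin{cor}
Let $\kappa$ be infinite. A product of $\kappa$ regular spaces, each of weight at most $\kappa$ and with at least two points, is subcompact if and only if each factor is domain representable.
\end{cor}

\subsection{Choquet complete spaces}

In the strong Choquet game on $X$, player $\beta$ plays in round $n$ an open set $U_n$ and a point $x_n \in U_n$, and player $\alpha$ answers with an open set $V_n$ such that $x_n \in V_n \subseteq U_n$. It is required that $U_{n+1} \subseteq V_n$, and $\alpha$ wins if $\bigcap_n V_n \neq \emptyset$. The space is \emph{Choquet complete} if $\alpha$ has a winning strategy. B\k{a}k and Kucharski \cite{BakKucharski} proved that a space is Choquet complete if and only if it has a countably complete ball system.

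\begin{thm}\label{thm:Choquet}
Theorem \ref{thm:Main} remains true when ``domain representable'' is replaced by ``Choquet complete'' and ``subcompact'' by ``countably subcompact''.
\end{thm}
\begin{proof}
We use the result of \cite{BakKucharski} in place of Theorem \ref{thm:FY}. Each of our proofs applies completeness only to directed sets or filter bases obtained from a given one, and these are countable whenever the given one is. Indeed, in Lemma \ref{lem:SubToBall} and Proposition \ref{prop:Retract}, the two sets are the same. In Lemmas \ref{lem:Basic} and \ref{lem:Boxes} and in Theorem \ref{thm:Product}, the new set is an image of a subset of the given one. In Proposition \ref{prop:Perfect}, it is contained in the union of the given family of finite sets. Hence the same proofs apply.
\end{proof}

\section{A factor which is not subcompact}\label{sec:Example}

By Theorem \ref{thm:Main}, any regular domain representable space which is not subcompact solves the factor problem negatively. We give a self-contained example, which also shows the limits of that theorem. The construction and the argument of Lemma \ref{lem:Debs} are adapted from Debs \cite{Debs} and Fleissner and Yengulalp \cite{FY15}.

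\subsection{Complete formal balls of uniform spaces}

\begin{prop}\label{prop:Uniform}
Let $(X,M)$ be as in Example \ref{eg:Uniform}. Suppose that for each nonempty $M' \subseteq M$, every net which is Cauchy for all $d \in M'$ converges to a common point for all $d \in M'$. Then the ball system $(U_X, <_X)$ is complete.
\end{prop}
\begin{proof}
Let $D \subseteq U_X$ be directed. Write $a = \ball_{d_a}(x_a,\varepsilon_a)$ for $a \in D$, and put $M' = \{ d_a \mid a \in D \}$ and $\varepsilon = \inf_{a \in D} \varepsilon_a$. We regard $(x_a)_{a \in D}$ as a net in which smaller balls come later.

Let $a \in D$ and $\theta > 0$. Since radii decrease along $<_X$, there is $b <_X a$ in $D$ with $\varepsilon_b < \varepsilon + \theta$. For each $c <_X b$ in $D$, we have
\[
  d_a(x_b,x_c) \leq d_b(x_b,x_c) < \varepsilon_b - \varepsilon_c < \theta.
\]
So the net is Cauchy for all members of $M'$. Let $x$ be a common limit.

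Given $a \in D$, choose $b <_X a$ in $D$. For each $c <_X b$ in $D$, we have $d_a(x_a,x_c) < d_a(x_a,x_b) + \varepsilon_b$. Hence $d_a(x_a,x) \leq d_a(x_a,x_b) + \varepsilon_b < \varepsilon_a$, that is, $x \in a_{*}$.
\end{proof}

\subsection{The space}

Let $C = 2^{\omega}$, let $T$ be the set of finite binary sequences, and let $\Pi$ be the set of countable partial functions from $C$ to $\{0,1\}$. For the rest of this section, put
\[
  X \defeql \{ (r,g) \in C \times \{0,1\}^{C} \mid g(r) = 0 \},
\]
with the topology whose base consists of the sets
\[
  [t,p] \defeql \{ (r,g) \in X \mid t \subseteq r \text{ and } p \subseteq g \} \qquad (t \in T,\ p \in \Pi).
\]
These sets are clopen and separate points, so $X$ is a zero-dimensional Hausdorff space, and $w(X) \leq \cont$. Each $[t,p]$ is nonempty: choose $r \supseteq t$ outside $\dom p$, and extend $p$ by zeros.

\begin{prop}\label{prop:XisDR}
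$X$ is domain representable.
\end{prop}
\begin{proof}
For distinct sequences $r$ and $s$, let $\Delta(r,s)$ be the least $n$ with $r(n) \neq s(n)$. Give $C$ and $\omega^{\omega}$ the metric $2^{-\Delta}$, and let $K$ be the set $\{0,1\}^{\omega}$ with the discrete $\{0,1\}$-valued metric. For $e \in C^{\omega}$, define $\varphi_e \colon X \to C \times \omega^{\omega} \times K$ by
\[
  \varphi_e(r,g) \defeql (r,h,g \circ e), \qquad
  h(i) \defeql
  \begin{cases}
    \Delta(r,e(i)) & \text{if } g(e(i)) = 1,\\
    0 & \text{otherwise}.
  \end{cases}
\]
This is well defined because $g(r) = 0$. Let $d_e$ be the pseudometric on $X$ obtained from the maximum metric through $\varphi_e$, and let $M$ consist of the pseudometrics $\max_{e \in H} d_e$ with $H \in \PFin(C^{\omega})$.

The map $\varphi_e$ is continuous, since $g \circ e$ and each $h(i)$ are locally constant on $X$. Conversely, if $x \in [t,p]$ and $\dom p \subseteq \ran e$, then the open $d_e$-ball with centre $x$ and radius $2^{-|t|}$ is contained in $[t,p]$. Thus $M$ induces the topology of $X$.

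We verify the hypothesis of Proposition \ref{prop:Uniform}. Let $M' \subseteq M$ be nonempty, and let $(r_{\nu}, g_{\nu})_{\nu}$ be a net which is Cauchy for all $d \in M'$. Put
\[
  E \defeql \{ e \in C^{\omega} \mid d_e \leq d \text{ for some } d \in M' \}.
\]
Then $E$ is nonempty and the net is $d_e$-Cauchy for each $e \in E$. So $(r_{\nu})_\nu$ converges to some $r \in C$, and $g_{\nu} \circ e$ is eventually constant for each $e \in E$. Let $g(s)$ be the eventual value of $g_{\nu}(s)$ if $s \in \bigcup_{e \in E} \ran e$, and let $g(s) = 0$ otherwise.

Suppose that $g(s) = 1$, and write $s = e(i)$ with $e \in E$. By the Cauchy condition in the factor $\omega^{\omega}$, the number $\Delta(r_{\nu},s)$ is eventually equal to some $n$. Hence $r \neq s$ and $\Delta(r,s) = n$. It follows that $g(r) = 0$, so $(r,g) \in X$. It also follows that $\varphi_e(r_{\nu},g_{\nu})$ converges to $\varphi_e(r,g)$ for each $e \in E$. Every member of $M'$ is a finite maximum of pseudometrics $d_e$ with $e \in E$, so $(r,g)$ is the required limit. The claim now follows from Proposition \ref{prop:Uniform} and Theorem \ref{thm:FY}.
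\end{proof}

\subsection{Failure of subcompactness}

\begin{lem}\label{lem:Debs}
Let $J$ be a nonempty countable set, and let $\leadsto$ be a relation on $T \times \Pi \times J$ such that
\begin{enumerate}[label=\textup{(R\arabic*)}]
  \item\label{R1} for each $(t,p,j)$, there is $(s,q,k)$ with $(t,p,j) \leadsto (s,q,k)$,
  \item\label{R2} if $(t,p,j) \leadsto (s,q,k)$, then $t \subsetneq s$ and $p \subseteq q$,
  \item\label{R3} if $(t,p,j) \leadsto (s,q,k)$ and $p' \subseteq p$, then $(t,p',j) \leadsto (s,q,k)$.
\end{enumerate}
Then there are $t_n, s_n \in T$, $p_n \in \Pi$ and $j_n \in J$ $(n \in \omega)$ such that
\[
  (t_n,p_n,j_n) \leadsto (s_n,p_{n+1},j_{n+1}), \qquad s_n \subseteq t_{n+1}, \qquad \bigcap_{n \in \omega} [t_n,p_n] = \emptyset.
\]
\end{lem}
\begin{proof}
Say that $p$ \emph{blocks} $(t,j,s,k)$ if there is no $q$ with $(t,p,j) \leadsto (s,q,k)$. By \ref{R3}, a quadruple blocked by $p$ is blocked by every extension of $p$. Enumerate the countably many quadruples, and construct an increasing sequence in $\Pi$ by passing at step $n$ to an extension which blocks the $n$th quadruple, whenever there is one. Let $p^{*} \in \Pi$ be the union of this sequence. A quadruple which is blocked by an extension of $p^{*}$ is then blocked by $p^{*}$ itself.

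By \ref{R1}, for each $(t,j)$ we can choose a pair $\sigma(t,j) = (s,k)$ such that $p^{*}$ does not block $(t,j,s,k)$. No extension of $p^{*}$ blocks this quadruple, and $t \subsetneq s$ by \ref{R2}.

Choose $c_n \in C$ $(n \in \omega)$ with $\dom p^{*} \subseteq \{ c_n \mid n \in \omega \}$. Take any $j_0 \in J$ and any $t_0 \in T$ with $t_0 \nsubseteq c_0$. Recursively, put $(s_n,j_{n+1}) = \sigma(t_n,j_n)$, and choose $t_{n+1} \supseteq s_n$ with $t_{n+1} \nsubseteq c_{n+1}$. Then $r = \bigcup_n t_n$ belongs to $C \setminus \dom p^{*}$.

Put $p_0 = p^{*} \cup \{ (r,1) \}$. Given $p_n \supseteq p^{*}$, the quadruple $(t_n,j_n,s_n,j_{n+1})$ is not blocked by $p_n$. So there is $p_{n+1}$ with $(t_n,p_n,j_n) \leadsto (s_n,p_{n+1},j_{n+1})$, and $p_{n+1} \supseteq p_n$ by \ref{R2}. A point of $\bigcap_n [t_n,p_n]$ would have the form $(r,g)$ with $g(r) = 1$, which is excluded by the definition of $X$.
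\end{proof}

\begin{prop}\label{prop:NotSub}
If $Z$ is a regular space with a countable base, then $X \times Z$ is not countably subcompact.
\end{prop}
\begin{proof}
Let $\{ V_j \mid j \in J \}$ be a countable base of $Z$ consisting of nonempty sets, and let $\mathcal{B}$ be any base of $X \times Z$. Let $(t,p,j) \leadsto (s,q,k)$ if $t \subsetneq s$, $p \subseteq q$, and there is $U \in \mathcal{B}$ such that
\[
  [s,q] \times \cl{V_k} \subseteq U \subseteq [t,p] \times V_j.
\]
Conditions \ref{R2} and \ref{R3} are clear. For \ref{R1}, choose a point of $[t,p] \times V_j$ and a neighbourhood $U \in \mathcal{B}$ of it inside this set. By regularity, the point lies in a set $[s,q] \times V_k$ with $[s,q] \times \cl{V_k} \subseteq U$. We may extend $s$ and $q$ along the point so that $t \subsetneq s$ and $p \subseteq q$.

Take the sequences given by Lemma \ref{lem:Debs}, and let $U_n \in \mathcal{B}$ witness the $n$th step. Then
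\[
  \cl{U_{n+1}} \subseteq [t_{n+1},p_{n+1}] \times \cl{V_{j_{n+1}}} \subseteq [s_n,p_{n+1}] \times \cl{V_{j_{n+1}}} \subseteq U_n \subseteq [t_n,p_n] \times Z.
\]
So $\{ U_n \mid n \in \omega \}$ is a regular filter base with empty intersection.
\end{proof}

\begin{thm}\label{thm:Counter}
There is a zero-dimensional Hausdorff space $X$ such that $X \times 2^{\cont}$ and $X^{\cont}$ are subcompact, while $X$ and $X \times 2^{\omega}$ are not even countably subcompact. Consequently, subcompactness and countable subcompactness are not inherited by factors of products, and they are not preserved by open perfect retractions.
\end{thm}
\begin{proof}
Combine Propositions \ref{prop:XisDR} and \ref{prop:NotSub} with Theorem \ref{thm:Main}. For the last claim, note that the projection of $X \times 2^{\cont}$ onto a slice $X \times \{z\}$ is an open perfect retraction.
\end{proof}

In particular, under the Continuum Hypothesis, the exponent $\kappa = w(X)$ in Theorem \ref{thm:Main}\,\eqref{M2} cannot be lowered for this space.

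Finally, we show that the two related properties of the Amsterdam school (see \cite{AartsLutzer}) cannot take the place of subcompactness in Theorem \ref{thm:Main}. A regular space is \emph{base-compact} if it has a base such that, for each subfamily with the finite intersection property, the closures of its members have a common point. It is \emph{cocompact} if it has a family of closed sets which contains a neighbourhood base at each point, and in which each subfamily with the finite intersection property has a common point.

\begin{prop}
The space $X$ is not a retract of any base-compact or cocompact space.
\end{prop}
\begin{proof}
Let $f \colon Y \to X$ be a retraction, and let $\mathcal{N}$ be a family of subsets of $Y$ which contains a neighbourhood base at each point. We apply Lemma \ref{lem:Debs} with $J$ a singleton, which we omit from the notation. Let $(t,p) \leadsto (s,q)$ if $t \subsetneq s$, $p \subseteq q$, and there is $N \in \mathcal{N}$ with $[s,q] \subseteq N \subseteq f^{-1}[t,p]$. Conditions \ref{R1}--\ref{R3} are verified as in Proposition \ref{prop:NotSub}.

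Let $N_n$ witness the $n$th step. The sets $N_0, \dots, N_m$ all contain the nonempty set $[s_m,p_{m+1}]$, so $\{ N_n \mid n \in \omega \}$ has the finite intersection property. On the other hand, $\cl{N_n} \subseteq f^{-1}[t_n,p_n]$, and hence $\bigcap_n \cl{N_n} = \emptyset$. Thus $\mathcal{N}$ witnesses neither property.
\end{proof}

\section{Further work}

Theorem \ref{thm:Main} shows that a regular space has a subcompact power exactly when it is domain representable, but the power provided by the proof is large. We do not know whether $X$ must be subcompact when $X \times X$ is. For the space of Section \ref{sec:Example}, the least $\kappa$ such that $X \times 2^{\kappa}$ is subcompact lies between $\omega_1$ and $\cont$, and we have not determined it in the absence of the Continuum Hypothesis.

The labels of Section \ref{sec:Prod} control inclusions between basic open sets, but not their finite intersections. The factor problems for base-compactness and cocompactness therefore seem to need a different method.

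\end{document}
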